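\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\om}{\omega}
\newcommand{\prt}{\partial}
\newcommand{\Lm}{\Lambda}

\begin{document}

\title{Gaussian-envelope approximations with uniform relative accuracy
for a trapped Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state of the Gross-Pitaevskii equation in a harmonic trap is
approximated by the lower envelope of a one-parameter family of Gaussians.
For a spherical trap the formula is elementary, and it is proved to give the
wave function within a factor of two at every radius and every repulsive
coupling $g$. Four linear corrections bring the relative error below
$10^{-3}$, again for all radii and couplings. For any triaxial trap an
explicit envelope is found whose relative error is bounded uniformly in
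position and coupling. Uniformly over the whole space, this error is
$O(g\ln(1/g))$ at weak coupling and $O(g^{-4/15})$ at strong coupling.
\end{abstract}

\maketitle

The ground state of a dilute trapped Bose gas obeys the Gross-Pitaevskii
equation [1,2]. Its solution is Gaussian at weak coupling and approaches the
Thomas-Fermi profile at strong coupling. Yukalov, Yukalova, and Bagnato [3]
proposed a self-similar approximant joining these regimes in a spherical trap,
and tested it numerically. Other interpolations use a variational profile [4]
or add the zero-point energy to the Thomas-Fermi theory [5]. The edge of a
large cloud has been described by a Painlev\'e boundary layer [6,7] and by
semiclassical matching [8]. Closest in spirit to the present work are the
uniform approximations for the logarithmic derivative of the wave function
given by Salman [9] for condensates and by Turbiner [10] for anharmonic
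oscillators. These works contain no proved error bounds. Rigorous
approximations were obtained by Gallo and Pelinovsky [11] for isotropic traps
and by Karali and Sourdis [12] for general planar traps. They require
sufficiently strong coupling, and their additive remainders do not control the
relative error in the tail. To our knowledge, no approximation has been proved
to have a bounded relative error at all points and all couplings.

Our aim is to construct such an approximation. We first treat the spherical
trap, where the formula is elementary and all constants are explicit, and
generate from it a sequence converging to the exact solution uniformly in the
radius and the coupling. After a comparison with Ref.~[3], we pass to traps
with three arbitrary frequencies and obtain a formula that becomes exact in
both limits, uniformly in the core, the surface layer, and the tail.

Let frequencies be measured in units of $\om_0$ and lengths in units of
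$l_0=\sqrt{\hbar/m_0\om_0}$. For $N$ atoms of mass $m_0$ and scattering length
$a_s>0$, the coupling parameter is $g=4\pi a_sN/l_0$. If $E$ is the chemical
potential in units of $\hbar\om_0$, the equation can be written as
\be
\label{gp}
\hat H\psi+\psi^3=\lambda\psi\;,\qquad \hat H=-\Delta+V\;,\qquad
V=\sum_{i=1}^3\om_i^2x_i^2\;,\qquad \lambda=2E\;,
\ee
where the density $n=\psi^2$ is normalized by $\int n\,d^3x=2g$. We label the
solutions by $\Lm=\lambda-\sum_i\om_i$. For each $\Lm>0$ there is one positive
solution of finite energy, which is smooth and decays at infinity [2,13]. One
has $g\asymp\Lm$ for small $\Lm$ and $g\asymp\Lm^{5/2}$ for large $\Lm$, where
$\asymp$ means that the ratio lies between two positive constants. The power
of $|x|$ in the tail depends on $\Lm$, so that uniform relative accuracy is
possible only at a given $\Lm$. We return to a prescribed $g$ below.

The construction starts from the linear evolution of a constant in imaginary
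time. By Mehler's formula, the square of $e^{-t(\hat H-\lambda)/2}1$ is
\be
\label{G}
G(x,t)=e^{\lambda t}\prod_{i=1}^3\frac{\exp(-\om_iT_ix_i^2)}{\cosh\om_it}\;,
\qquad T_i=\tanh\om_it\;.
\ee
At short times $G\simeq e^{t(\lambda-V)}$, and inside the cloud the minimum of
$e^{t(\lambda-V)}/(et)$ over $t$ is exactly the Thomas-Fermi density
$\lambda-V$. At long times $G$ has the shape of the ideal-gas density. We
therefore multiply $G$ by a suitable amplitude and minimize over $t$ at each
point. Thus $t$ acts as a control function, as in optimized perturbation theory
[3], but depends on position. For the spherical trap, $\om_i=1$, this gives the
{\it envelope approximant}
\be
\label{star}
n_*(r)=\min_{0<T<1}\;
\frac{(1+T)^{3+\Lm/2}\,(1-T)^{-\Lm/2}\,e^{-Tr^2}}{eT\,(1+\gamma T)}\;,
\qquad \gamma=\frac{c_0}{\Lm}\;,\qquad c_0=\frac{2^{3/2}}{e}=1.0405\ldots
\ee
The minimum is attained where
\be
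\label{param}
r^2=\frac{\Lm}{1-T^2}+\frac{3}{1+T}-\frac1T-\frac{\gamma}{1+\gamma T}\;.
\ee
The right-hand side increases from $-\infty$ to $+\infty$, so that
Eqs.~(\ref{star}) and (\ref{param}) define the profile parametrically, with no
fitted constants. Our first result is that {\it for all $\Lm>0$ and all
$r\geq0$ the exact density satisfies}
\be
\label{main1}
\tfrac14\,n_*(r)\leq n(r)\leq 2\,n_*(r)\;.
\ee

The proof rests on a comparison principle of the Brezis-Oswald type [13]. For a
positive function $U\in H^1$ with locally bounded second derivatives, define
the {\it effective density}
$$
W[U]=\lambda-V+\Delta U/U\;,
$$
so that $W[\psi]=\psi^2$. Then {\it $W[U]\geq U^2$ implies $U\leq\psi$, and
$W[U]\leq U^2$ implies $U\geq\psi$}. Indeed, let $W[U_1]\geq U_1^2$ and
$W[U_2]\leq U_2^2$. Then
$\nabla\cdot[U_2^2\nabla(U_1/U_2)]\geq U_1U_2(U_1^2-U_2^2)$. Multiply by
$\min\{(U_1/U_2-1)_+,1\}$ and integrate by parts, which is allowed because
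$U_2\nabla U_1-U_1\nabla U_2$ is integrable. The left-hand side becomes
nonpositive, and hence $U_1\leq U_2$.

We apply this to other envelopes. Put $s=r^2$, $u=1-T^2$, $T=\tanh t$, and let
$$
U^2=\min_T A(T)e^{-sT}\;,\qquad A(T)=a(T)(1+T)^3e^{\Lm t}\;,\qquad
m=-Ta'/a\;.
$$
The approximant (\ref{star}) is of this form, with an amplitude denoted by
$A_*$ and with $m=1+\gamma T/(1+\gamma T)$. At the minimum $s=s(T)$ and
$d\ln U^2/ds=-T$. Provided $s'(T)>0$, differentiation gives
\be
\label{env}
s(T)=\frac{\Lm}{u}+\frac{3}{1+T}-\frac mT\;,\qquad
W[U]=\lambda-3T-us-\frac{2s}{s'}=\frac{mu}{T}-\frac{2s}{s'}\;.
\ee
We shall use the notation
$$
X=\frac{2\Lm T^3}{u}\;,\qquad
Z=\Lm\Big(\frac Tu-t\Big)=X\sum_{j\geq1}\frac{T^{2j-2}}{4j^2-1}\;,\qquad
J=\ln(1+T)-\frac{T}{1+T}=T^2\!\int_0^1\!\frac{v\,dv}{(1+Tv)^2}\;.
$$
The series and the integral show that
\be
\label{ZJ}
\frac X3\leq Z\leq X\Big(\frac13+\frac{T^2}{6}\Big)\;,\qquad
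3J\geq0.579\,T^2\;.
\ee

For the lower bound, take $a=a_0/[eT(1+T)]$ with $a_0=e^2\Lm/[12(1+\Lm)]$.
With $k=1-2T^2/(1+T)^2>0$, Eq.~(\ref{env}) yields
$$
s=\frac\Lm u-\frac{1-T}{T(1+T)}\;,\quad T^2us'=X+uk\;,\quad
W[U]=\frac uT\Big(\frac{T}{1+T}+\frac{u}{X+uk}\Big)\;,\quad
U^2=\frac{a_0}{T}\,e^{2J-Z}\;.
$$
Since $u/\Lm=2T^3/X$, it follows that
$$
\frac{W[U]}{U^2}\geq\frac{12}{e^2}\Big(u+\frac{2T^3}{X}\Big)
\Big(u+\frac{XT}{1+T}\Big)\frac{e^{X/3-2J}}{X+uk}\;.
$$
By the Cauchy-Schwarz inequality, the product of the two brackets is at least
$(u+T^2)^2=1$. Because $e^{z/3}\geq ez/3$, the last factor is at least
$\frac13\exp[1-(uk+6J)/3]$. The function $uk+6J$ has the derivative
$2T^3/(1+T)^2$, so it does not exceed its value $6\ln2-3$ at $T=1$. Thus the
last factor is at least $e^2/12$. We get $W[U]\geq U^2$, and therefore
$n\geq U^2$. At the minimizer $T$ of this envelope, the condition $s\geq0$
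reads $\Lm\geq(1-T)^2/T$. Using also $\gamma\geq1/\Lm$, we find
$$
\frac{U^2}{n_*}\geq\frac{A(T)}{A_*(T)}\geq
\frac{e^2}{12}\,\frac{\Lm+T}{(1+\Lm)(1+T)}\geq
\frac{e^2}{12}\,\frac{1-2T+2T^2}{1+T^3}\geq\frac{5e^2}{144}>\frac14\;.
$$
The step before the last holds because the minimum of $7-24T+24T^2-5T^3$ on
$[0,1]$, reached at $T=(8-2\sqrt6)/5$, exceeds $0.15$.

For the upper bound, consider first a single Gaussian $U^2=A_G(T)e^{-sT}$ with
fixed $T$ and
$$
A_G(T)=\frac uT\exp\Big(\frac{\Lm T}{u}+\frac{3T}{1+T}-1\Big)\;.
$$
This is the Gaussian solution of the logarithmic Schr\"odinger equation [14]
obtained by linearizing $U^2$ in $\ln U^2$. With $z=T(\lambda-3T)/u-sT$, one
has $W[U]=uz/T\leq ue^{z-1}/T=U^2$. Hence, for every $T$,
\be
\label{R}
n\leq A_G(T)e^{-sT}\;,\qquad
R(T)\equiv\frac{A_G(T)}{A_*(T)}=u(1+\gamma T)\,e^{Z-3J}\;.
\ee
Let $T_c$ be the point where $X=3/2$. For $T\geq T_c$, define $A_+$ by
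$m=X/(1+X)$ and $A_+(T_c)=A_G(T_c)$. For this amplitude
$$
T^2us'=X+um-(3-T^2)\,m(1-m)-\frac{3T^2(1-T)}{1+T}
\geq\frac32-\frac34-\frac49>0\;.
$$
Using $m\leq1$, $mX=X-m$, and $2sT^3=X+6T^3/(1+T)-2mT^2$, we obtain
$$
m\,T^2us'-2sT^3\leq\frac{T^2\,[m(4T-2)-6T]}{1+T}<0\;,
$$
which by Eq.~(\ref{env}) means $W<0$. The function
$U^2=\min_{T\geq T_c}A_+e^{-sT}$ has a Lipschitz first derivative. It coincides
with $A_G(T_c)e^{-sT_c}$ for $s\leq s(T_c)$ and has $W[U]<0$ beyond that point.
Consequently $n\leq A_+(T)e^{-sT}$ for all $T\geq T_c$.

Now fix $s\geq0$, let $T$ be the minimizer in Eq.~(\ref{star}), and introduce
$$
P(T)=\Big(u+\frac43c_0T^3\Big)
\exp\Big(\frac12+\frac{T^2}{4}-3J+\frac{u}{3-T^2}\ln\frac53\Big)\;.
$$
Here $u+\frac43c_0T^3\leq\exp(0.388\,T^2)$ and $u/(3-T^2)\leq1/3-2T^2/9$.
Together with Eq.~(\ref{ZJ}), this leaves a negative coefficient of $T^2$ in
the exponent, so that $P\leq e^{1/2}(5/3)^{1/3}<2$. If $T\geq T_c$, we
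integrate the difference of the two functions $m$ and use
$dT/T=u\,dX/[(3-T^2)X]$, where $u/(3-T^2)$ decreases with $T$. This gives
$$
\frac{n}{n_*}\leq\frac{A_+(T)}{A_*(T)}\leq R(T_c)\,
\frac{1+\gamma}{1+\gamma T_c}\,
\exp\int_{T_c}^1\frac{dT}{T(1+X)}\leq P(T_c)<2\;.
$$
If $T<T_c$, then $X<3/2$ and $n/n_*\leq R(T)=(u+y)e^{Z-3J}$, where
$y=\gamma Tu=2c_0T^4/X$. The condition $s\geq0$ in Eq.~(\ref{param}) gives
$$
\frac{c_0T^2}{y}\geq1+\frac{y}{u+y}-\frac{3T}{1+T}\geq\frac{2-T}{1+T}-\frac uy\;,
\qquad\text{whence}\qquad y\leq y_0\equiv c_0\frac{1+T}{2-T}\;.
$$
At fixed $T$, $R$ is a log-convex function of $X$, so it is enough to check the
two ends of the allowed interval. At $X=3/2$ one has $R\leq P(T)<2$. At $y=y_0$
one has $Z\leq T^4(2-T)/(1+T)\leq T^2/2$ and $y_0\leq c_0(2+3T+3T^2)/4$, so that
$$
R\leq(1.521+0.781\,T-0.219\,T^2)\,e^{-0.079\,T^2}\;.
$$
The polynomial increases on $[0,1]$. Thus $R<1.99$ for $T\leq3/4$, and
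$R\leq2.083\,e^{-0.044}<2$ for $T\geq3/4$. This completes the proof of
Eq.~(\ref{main1}).

A uniform relative bound can be improved to any required accuracy. Put
$\psi_0=\sqrt{n_*}$ and define corrections by the linear equations
\be
\label{newton}
(\hat H-\lambda+3\psi_j^2)\,\psi_{j+1}=2\psi_j^3\;.
\ee
This is Newton's method, whose monotonicity for convex nonlinearities is
classical [15]. With the present starting function, {\it for all $\Lm>0$, all
$r\geq0$, and $j\geq1$,}
\be
\label{main2}
1\leq\frac{\psi_j(r)}{\psi(r)}\leq M_j\;,\qquad M_1=\frac{16}{11}\;,\qquad
M_{j+1}=\frac{2M_j^3}{3M_j^2-1}\;.
\ee
In particular, $M_2<1.152$, $M_3<1.026$, $M_4<1.001$, and
$M_{j+1}-1\leq\frac32(M_j-1)^2$. To prove this, let $\tau=\psi_j/\psi$ range in
a compact subset of $(1/\sqrt3,\infty)$. The operator $\hat L$ on the left of
Eq.~(\ref{newton}) is the sum of $\hat H-\lambda+n\geq0$ and the positive
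potential $(3\tau^2-1)n$. Its spectrum is discrete and positive, so its inverse
preserves positivity. For any constant $M$,
$$
\hat L(\psi_{j+1}-\psi)=(\tau-1)^2(2\tau+1)\psi^3\;,\qquad
\hat L(M\psi-\psi_{j+1})=[M(3\tau^2-1)-2\tau^3]\,\psi^3\;.
$$
Hence $1\leq\psi_{j+1}/\psi\leq\sup\,2\tau^3/(3\tau^2-1)$. The last function
decreases for $\tau<1$ and increases for $\tau>1$. Initially
$1/\sqrt2\leq\tau\leq2$ by Eq.~(\ref{main1}), and Eq.~(\ref{main2}) follows.

The same accuracy holds for the relation between $\Lm$ and $g$. Take $\hat L$
with $\psi_j=\psi$. It is invertible, and the implicit function theorem gives
$\prt\psi/\prt\Lm=\hat L^{-1}\psi$. By the Cauchy-Schwarz inequality,
$$
\frac{dg}{d\Lm}=(\psi,\hat L^{-1}\psi)\geq\frac{(\psi,\psi)^2}{(\psi,\hat L\psi)}
=\frac{2g^2}{\int n^2\,d^3x}\geq\frac g\Lm\;,
$$
since $\int n^2\,d^3x=(\psi,(\lambda-\hat H)\psi)\leq2g\Lm$. Therefore, if
$\Lm_j$ is found from $\int\psi_j^2\,d^3x=2g$ with a prescribed $g$, then
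$M_j^{-2}\leq\Lm_j/\Lm\leq1$.

Let us compare these results with the approximant of Ref.~[3], for which
$n(r)/n(0)=\exp(-s+2ase^{-bs})$ with two parameters $a$ and $b$. By
Eq.~(\ref{main1}), the true tail is $n\asymp s^{\Lm/2}e^{-s}$. Hence, for every
$g>0$ and $b>0$, the ratio of that approximant to the exact density tends to
zero as $r\to\infty$. Its form also excludes the Thomas-Fermi limit, whatever
the choice of $a$ and $b$. With $\rho=s/\lambda$, the function
$\rho^{-1}\ln[n/n(0)]$ is a constant plus an exponential. Its increments over
three consecutive equal intervals therefore obey $d_2^2=d_1d_3$, and this
identity survives any pointwise limit. The Thomas-Fermi profile gives
$\rho^{-1}\ln(1-\rho)=-\int_0^1dv/(1-v\rho)$. The modulus of its derivative is
strictly log-convex, so that $d_2^2<d_1d_3$. Neither observation contradicts
the good numerical accuracy reported in Ref.~[3] inside the cloud at moderate
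coupling.

We now turn to nonspherical traps. To make the approximation exact in the
surface layer, we use the Hastings-McLeod function $q(\zeta)$ [16,17], the
positive solution of $q''=\zeta q+2q^3$ with
$$
q\simeq\sqrt{-\zeta/2}\,\Big(1+\frac{1}{8\zeta^3}+\ldots\Big)
\quad(\zeta\to-\infty)\;,\qquad q\simeq{\rm Ai}(\zeta)\quad(\zeta\to+\infty)\;.
$$
The first expansion is in powers of $\zeta^{-3}$, the relative correction to the
second is exponentially small, and both can be differentiated. With $p=-q'/q$,
define a function $B(\xi)$ on $(0,\infty)$ by
\be
\label{B}
\xi=4p^3\;,\qquad B=4e\,p\,q^2\exp\big(2p\zeta-\tfrac23p^3\big)\;.
\ee
It does not depend on the trap or on the coupling, and it goes from $B(0)=1$ to
$B(\infty)=e/\pi$. For arbitrary frequencies, put
$$
y_i=\frac{\om_i^2x_i^2}{\cosh^2\om_it}\;,\qquad
Y=\sum_i\om_i^2(1+y_i)\;,\qquad
\theta=\frac1Y\sum_i\om_iT_i(1+y_i)\;,\qquad \xi=2Y\theta^3\;,
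$$
and define
\be
\label{gen}
\tilde n(x)=\min_{t>0}\;\frac{G(x,t)}
{e\,\theta/B(\xi)+2^{3/2}\,(T_1T_2T_3)^{2/3}/\Lm}\;.
\ee
The result is that {\it for every harmonic trap there is a constant $C$ such
that, for all $\Lm>0$,}
\be
\label{main3}
\sup_{x\in\mathbb R^3}\Big|\ln\frac{n(x)}{\tilde n(x)}\Big|\leq
C\min\Big\{\Lm\ln\Big(2+\frac1\Lm\Big),\;\Lm^{-2/3}\Big\}\;.
\ee
Replacing $B$ by $1$ changes $\tilde n$ by a bounded factor and does not affect
the weak-coupling estimate. The formula is then elementary, and for a spherical
trap it reduces to Eq.~(\ref{star}). In the proof of Eq.~(\ref{main3}),
$\om_-$ and $\om_+$ are the smallest and largest frequencies,
$T=\tanh\om_-t$, $u=1-T^2$, and $u_i=1-T_i^2\leq u$. All constants depend only
on the trap, and $\theta\asymp T_i\asymp T$.

We first check that $p$ increases, so that Eq.~(\ref{B}) makes sense. The
function $v=p'=p^2-\zeta-2q^2$ is positive for large $|\zeta|$ and satisfies
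$$
v'=2pv-1+4pq^2\;,\qquad v''-2pv'=2v(v+2q^2)-8p^2q^2\;.
$$
Moreover $v+2q^2>0$, because $q'^2-\zeta q^2-q^4=\int_\zeta^\infty q^2\,d\zeta$.
At a nonpositive minimum of $v$, the second equation would force $v=p=0$, and
the first would then give $v'=-1$. Hence $p'>0$, and $p$ runs from $0$ to
$\infty$. From now on, let
$$
m=1-3\xi B'/B=2p(p^2-\zeta)\;,\qquad k=m-3\xi m'=2p^2/p'-\xi\;,
$$
where the primes on $B$ and $m$ refer to $\xi$. The equation for $p'$ becomes
\be
\label{nu}
\nu\equiv4pq^2=Be^{m-1-\xi/3}=m-\frac{\xi}{\xi+k}\;.
\ee
The expansions of $q$ show that $B$ has differentiable asymptotic series in
$\xi$ at zero and in $1/\xi$ at infinity. Thus
$(\xi\,d/d\xi)^j\ln B=O(\xi/(1+\xi)^2)$ for $j\geq1$, and
$$
B\asymp m\asymp1\;,\qquad k=O(1)\;,\qquad \xi+k\asymp1+\xi\;,\qquad
\nu\asymp e^{-\xi/3}\;.
$$

Consider large $\Lm$. Omitting the second term in the denominator of
Eq.~(\ref{gen}) changes $\tilde n$ by a factor $1+O(1/\Lm)$. So we may study
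$$
\Psi^2=\min_te^F\;,\qquad F=\Gamma+L\;,\qquad \Gamma=\ln G\;,\qquad
L=\ln\frac{B(\xi)}{e\theta}\;.
$$
Regard $L$ as a function of $t$ and the $y_i$, with partial derivatives
$\prt_t$ and $\prt_i$. A subscript $t$ will mean the derivative at fixed $x$,
which is $\prt_t-2\sum_i\om_iT_iy_i\prt_i$. The quantity $\theta$ is the mean of
the numbers $T_i/\om_i$ with the weights $\om_i^2(1+y_i)/Y$, and these numbers
differ from each other by $O(T^3)$. Its derivative $\bar u=\prt_t\theta$ is the
same mean of the $u_i$, with $\bar u=1+O(T^2)$ and $\prt_t\bar u=O(T)$. Writing
$\eta=T^2+\xi/(1+\xi)^2$, we get
$$
\prt_tL=-\frac{m\bar u}{\theta}\;,\quad
\prt_t^2L=\frac{k}{\theta^2}+O(1)\;,\quad
\prt_iL=O\Big(\frac\eta Y\Big),\quad
\prt_i\prt_jL=O\Big(\frac{\eta}{Y^2}\Big),\quad
\prt_t\prt_iL=O\Big(\frac{\eta}{TY}\Big).
$$
We also have $\Gamma_t=\lambda-\sum_i(\om_iT_i+y_i)$,
$|\nabla y_i|^2=4\om_i^2u_iy_i$, $\Delta y_i=2\om_i^2u_i$, and
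$\eta/Y=O(T/(1+\xi))$. The chain rule, with spatial derivatives taken at fixed
$t$, now gives
\be
\label{der}
\begin{aligned}
F_t&=\Lm-\sum_iy_i-\frac{m\bar u}{\theta}+O(1)\;,&\qquad
F_{tt}&=\frac{\xi+k}{\theta^2}+O(1)\;,\\
|\nabla F_t|^2&=4\bar uY+O\Big(\frac uT\Big)\;,&
|\nabla L|^2+|\Delta L|&=O\Big(\frac{uT}{1+\xi}\Big)\;.
\end{aligned}
\ee
Wherever $F_t=0$, we have $Y=O(\Lm)$, and either $\sum_iy_i\asymp\Lm$ or
$T=O(1/\Lm)$. In both cases
\be
\label{small}
T^2=O\big(\Lm^{-2/3}(1+\xi)^{2/3}\big)\;.
\ee
Hence $F_{tt}>0$ at every critical point. Since $F\to+\infty$ as $t\to0$ and as
$t\to\infty$, the minimizer $t(x)$ is unique and smooth. All quantities below
are evaluated at it. The function $\Psi$ and its gradient have Gaussian decay.

Differentiating the condition $F_t=0$ gives
$2\Delta\ln\Psi=\Delta F-|\nabla F_t|^2/F_{tt}$. The linear evolution implies
$\Gamma_t=\lambda-V+\frac12\Delta\Gamma+\frac14|\nabla\Gamma|^2$. In addition,
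$\Gamma_t=-L_t$ and $L_t-\frac12\nabla\Gamma\cdot\nabla L=\prt_tL$. Therefore,
by Eqs.~(\ref{nu}) and (\ref{der}),
\be
\label{W}
W[\Psi]=-\prt_tL+\frac{\Delta L}{2}+\frac{|\nabla L|^2}{4}
-\frac{|\nabla F_t|^2}{2F_{tt}}
=\frac{\bar u\nu}{\theta}+O\Big(\frac{uT}{1+\xi}\Big)\;.
\ee
To compare this with $\Psi^2$, note that Eq.~(\ref{G}) yields
\be
\label{F}
F=L+t\Gamma_t-Z+O(T^2)\;,\qquad
Z=\sum_iy_i\Big(\frac{\sinh2\om_it}{2\om_i}-t\Big)\;,\qquad
t\Gamma_t=\frac{tm\bar u}{\theta}+O(tT)\;.
\ee
For $t\leq t_0$, where $t_0$ is a small constant, $t\Gamma_t=m+O(T^2)$ and
$Z=\xi/3+O(T^2(1+\xi))$. Thus $\Psi^2=(\nu/\theta)\exp[O(T^2(1+\xi))]$. We
choose $t_0$ so that this exponent is at most $(1+\xi)/6$ in modulus. Since
$\nu\asymp e^{-\xi/3}$, it follows that $\Psi^2-\bar u\nu/\theta=O(T/(1+\xi))$.
For $t\geq t_0$ we have $\xi\asymp\Lm$ and $Z\geq c\Lm/u$, where $c$ denotes a
positive constant. Then $F\leq-Z/2$, and both $\Psi^2$ and $\bar u\nu/\theta$
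are $O(u/\Lm)$. Combining the two cases with Eqs.~(\ref{small}) and (\ref{W}),
we obtain in the whole space
\be
\label{res}
W[\Psi]-\Psi^2=O\Big(\frac{uT}{1+\xi}\Big)=O(\Lm^{-2/3}w)\;,\qquad
w\equiv\frac{u}{T(1+\xi)^{1/3}}\;.
\ee

It remains to convert this residual into a relative error. Put
$S=\frac16\ln\Lm-\ln\Psi$ and $\delta=\min\{1/3,\om_-/\om_+\}$. Let $h(S)$ be
smooth and nondecreasing, equal to $0$ for $S\leq0$ and to $1-S^{-\delta}$ for
$S\geq2$. For $v=K+h(S)$, with a constant $K\geq1$, define
$$
Dv\equiv\Delta v+2\nabla\ln\Psi\cdot\nabla v
=h''|\nabla S|^2+h'\,(\Delta S-2|\nabla S|^2)\;.
$$
Equation (\ref{der}) shows that $\Delta S=O(1/T)$ and $\nabla L=O(1)$, while
$|\nabla\Gamma|^2=4\sum_iy_i\sinh^2\om_it\asymp Z/T$.

Let $\xi_0$ be a large constant. Where $\xi\geq\xi_0$, we have
$\sum_iy_i\asymp\Lm$ and $\xi\asymp\Lm T^3$, so that
$c\,\xi/u\leq Z\leq c^{-1}\xi u^{-\om_+/\om_-}$. Equation (\ref{F}) gives
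$2S=Z+O(\ln\xi+t)$. Hence $S\asymp Z$ is large and $|\nabla S|^2\asymp S/T$.
Since $h''<0$ there,
$$
-Dv\geq h'|\nabla S|^2\geq c\,S^{-\delta}/T\geq c'w
$$
with a constant $c'>0$. Where $\xi\leq\xi_0$, we have $t\leq t_0$ for large
$\Lm$. Then $\Psi^2\asymp1/T$ and $Dv=O(1/T)$, independently of $K$. We can
therefore fix $K$ so large that $\frac34v\Psi^2-Dv\geq c'w$ everywhere.

For $U=\Psi(1+\kappa v)$ with $|\kappa|v\leq1/2$, one has the identity
$$
\frac U\Psi\,\big(U^2-W[U]\big)=(1+\kappa v)\big(\Psi^2-W[\Psi]\big)
+\kappa\big[(1+\kappa v)(2+\kappa v)\,v\Psi^2-Dv\big]\;.
$$
The square bracket is at least $c'w$. Take $\kappa=\pm K'\Lm^{-2/3}$ with a
large constant $K'$. By Eq.~(\ref{res}), the right-hand side has the sign of
$\kappa$. The comparison principle gives $\psi/\Psi=1+O(\Lm^{-2/3})$ uniformly
in $x$, which proves Eq.~(\ref{main3}) for all $\Lm$ above some $\Lm_0$.

Now let $0<\Lm\leq\Lm_0$. Write $\psi=\varphi f$ with
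$\varphi=\exp(-\frac12\sum_i\om_ix_i^2)$, so that
$$
(\hat A+n)f=0\;,\qquad \hat A=-\Delta+2\sum_i\om_ix_i\frac{\prt}{\prt x_i}-\Lm\;.
$$
On every fixed compact set $f^2=2^{3/2}\Lm\,e^{O(\Lm)}$. For small $\Lm$ this
follows from bifurcation at the simple lowest eigenvalue of $\hat H$ [18] and
elliptic regularity. The coefficient is
$\int\varphi^2d^3x/\int\varphi^4d^3x=2^{3/2}$. For the remaining $\Lm$ it follows
because $\psi$ increases with $\Lm$, by the comparison principle.

To reach the tail, define $\sigma(x)$ by $\sum_ix_i^2e^{-2\om_i\sigma}=1$ for
$|x|\geq1$, and by $\sigma=0$ for $|x|\leq1$. For $|x|>1$, with
$\epsilon=e^{-\om_-\sigma}$, implicit differentiation gives
$\sum_i\om_ix_i\,\prt\sigma/\prt x_i=1$, $\nabla\sigma=O(\epsilon)$, and
$\Delta\sigma=O(\epsilon^2)$. The functions
$f_\pm=\exp[\Lm(\sigma/2\mp\epsilon)]$ thus satisfy
$$
\hat Af_\pm=\big[\pm2\om_-\Lm\epsilon+O(\Lm\epsilon^2)\big]f_\pm\;.
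$$
Outside a large ball, chosen independently of $\Lm\leq\Lm_0$, we have
$V>\lambda$ and $\hat Af_+\geq0$. The maximum principle for $\hat H-\lambda$
bounds $f/f_+$ there by its maximum on the boundary. This shows that
$n\leq\om_-\Lm\epsilon$ outside a larger fixed ball, and then
$(\hat A+n)f_-\leq0$. The maximum principle for $\hat H-\lambda+n$ bounds
$f/f_-$ from below by its minimum on the new boundary. Hence, uniformly in $x$,
\be
\label{weak}
n=2^{3/2}\Lm\,\varphi^2\,e^{\Lm\sigma+O(\Lm)}\;.
\ee

The approximant (\ref{gen}) has the same behavior. Indeed,
$$
G=\varphi^2\prod_i(1+T_i)\,\exp\Big[\Lm t+\sum_i\om_i(1-T_i)x_i^2\Big]\;,\qquad
e^{-2\om_it}\leq1-T_i\leq2e^{-2\om_it}\;.
$$
Since $T_i^{2/3}\leq(1+T_i)/2$, the ratio of $\prod_i(1+T_i)$ to the denominator
in Eq.~(\ref{gen}) is at least $2^{3/2}\Lm\,e^{-O(\Lm)}$ for all $t$. The
exponent is at least $\Lm\sigma$ for $t\geq\sigma$. For $t<\sigma$ it is at
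least $\Lm t+\om_-e^{2\om_-(\sigma-t)}\geq\Lm\sigma-\Lm^2/(8\om_-^3)$. This gives
a lower bound of the form (\ref{weak}) for $\tilde n$. For an upper bound,
insert $t=\sigma+(2\om_-)^{-1}\ln(2+1/\Lm)$. Then the $T_i$ are bounded away from
zero, and both $1-T_i$ and $\sum_i\om_i(1-T_i)x_i^2$ are $O(\Lm)$. Thus
$\tilde n$ obeys Eq.~(\ref{weak}) with the remainder $O(\Lm\ln(2+1/\Lm))$. The
proof of Eq.~(\ref{main3}) is complete.

The corrections (\ref{newton}) apply to nonspherical traps without change. By
Eq.~(\ref{main3}), a sufficiently large multiple $\psi_0$ of $\sqrt{\tilde n}$
satisfies $1\leq\psi_0/\psi\leq M_0$, with the multiple and $M_0$ independent of
the coupling. The recursion in Eq.~(\ref{main2}), started from $M_0$, then gives
convergence in relative error, uniformly in $x$ and $g$.

In conclusion, envelopes of Gaussians give the ground state of a harmonically
trapped condensate with a proved relative accuracy at all points and all
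repulsive couplings. In a spherical trap, the elementary formula (\ref{star})
obeys the bounds (\ref{main1}), and four linear corrections reduce the error of
the wave function below $0.1\%$. In any triaxial trap, formula (\ref{gen}) has a
bounded relative error that vanishes uniformly in space at both weak and strong
coupling. The constants in Eq.~(\ref{main1}) are worst-case bounds and are not
claimed to be sharp. The constant in Eq.~(\ref{main3}) has not been evaluated,
and its dependence on the anisotropy of the trap remains to be determined.

\end{document}
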